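\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sim}{\operatorname{Sym}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sums, unions and $\pi$-bases of SCD sets]{Sums, unions and $\pi$-bases of slicely countably determined sets}
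\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, P\'erez and Werner showed that in spaces with the Daugavet property the class of slicely countably determined (SCD) sets is not stable under sums, unions or intersections. We show that this happens in every separable space that is not SCD, and that adding a segment, adjoining two points or cutting with a slab already spoils a suitable SCD unit ball. This ball has no countable $\pi$-base for the weak topology, which answers a question of Avil\'es et al. In the positive direction, we prove that a separable space is SCD if and only if all its bounded subsets have countable weak $\pi$-bases, and that finite sums and unions of closed convex hereditarily SCD sets are SCD. Neither closedness nor convexity can be omitted. This settles the three problems of Kadets, P\'erez and Werner that were still open.
\end{abstract}

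\maketitle

\section{Introduction}

Slicely countably determined sets were introduced by Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{AKMMS} as a common generalization of separable Radon-Nikod\'ym sets and of separable sets without $\ell_1$-sequences. Their main use is in the study of the Daugavet property and of numerical index one.

We begin with the definitions. The \emph{support function} of a bounded set $U$ in a Banach space $X$ is $h_U(f)=\sup f(U)$, $f\in X^*$, and the \emph{slices} of $U$ are the sets
\[
S(U,f,\alpha)=\{x\in U\colon f(x)>h_U(f)-\alpha\},\qquad f\in X^*,\ \alpha>0 .
\]

\begin{Defi}[\cite{AKMMS,KPW}]
A sequence of non-empty subsets of $U$ is \emph{determining} if $U\subset\cconv(D)$ for every set $D$ that meets all of them. The set $U$ is \emph{SCD} if it has a determining sequence of slices. It is \emph{almost SCD} (aSCD) if the same holds with the closed absolutely convex hull in place of $\cconv$, and \emph{hereditarily SCD} if all its subsets are SCD. The space $X$ is \emph{SCD} if all its bounded subsets are.
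\end{Defi}

SCD sets are separable. A \emph{$\pi$-base} of a topological space is a family of non-empty open sets such that every non-empty open set contains one of them. For subsets of Banach spaces this term always refers to the relative weak topology. For $U\subset X$ put
\[
\Sim(U)=\conv\bigl((U\times\{1\})\cup((-U)\times\{-1\})\bigr)\subset X\oplus\R .
\]
The next lemma collects the known facts that we need. Part (c) is in \cite[Lemma~2.16 and Propositions~2.18, 2.21]{AKMMS}. The other parts are, in this order, Lemma~1.2, Lemma~1.3, Lemma~2.4 with Theorem~2.5, Lemma~3.2 and Lemma~3.3 of \cite{KPW}.

\begin{Lemm}\label{known}
Let $U,V\subset X$ be bounded and non-empty.
\begin{enumerate}
\item[(a)] A sequence of non-empty subsets of $U$ is determining if and only if every slice of $U$ contains one of them.
\item[(b)] If one of the sets $U$, $\conv(U)$, $\cconv(U)$ is SCD, then all three are.
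\item[(c)] (Bourgain's lemma.) If $U$ is convex, every non-empty relatively weakly open subset of $U$ contains a convex combination of slices of $U$. Consequently, a convex set with a countable $\pi$-base is SCD.
\item[(d)] If $U+V$ is SCD, there are $F_n\in X^*$ and $\eps_n>0$ such that for all $F\in X^*$ and $\eps>0$ some $n$ satisfies both $S(U,F_n,\eps_n)\subset S(U,F,\eps)$ and $S(V,F_n,\eps_n)\subset S(V,F,\eps)$. In particular, $U$ and $V$ are SCD.
\item[(e)] Suppose that $U$ lies in a closed hyperplane and that $V$ lies on one side of this hyperplane, at a positive distance from it. If $U\cup V$ is SCD, then so is $U$.
\item[(f)] $U$ is SCD if and only if $\Sim(U)$ is SCD.
\end{enumerate}
\end{Lemm}

The unit ball of a space with the Daugavet property, for instance $B_{C[0,1]}$, is not SCD \cite[Example~2.13]{AKMMS}. Kadets, P\'erez and Werner \cite{KPW} proved that every separable space with the Daugavet property contains pairs of SCD unit balls of equivalent norms whose sum, union or intersection is not SCD, as well as an aSCD set that is not SCD. They closed their paper with five problems. Problems (1) and (4) were recently solved by L\~oo and Perreau \cite{LP}, who showed that the binary tree space is not SCD although it has an unconditional basis. So the spaces that fail to be SCD form a strictly larger class than the one covered by \cite{KPW}. The remaining problems are the following.
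\begin{enumerate}
\item[(2)] Can the sum of two hereditarily SCD sets fail to be SCD?
\item[(3)] Must a closed convex bounded SCD set have a countable $\pi$-base?
\item[(5)] Is the union of two hereditarily SCD sets always SCD?
\end{enumerate}

Problem (2) goes back to Kadets and Shepelska \cite{KS}. They proved that direct sums of hereditarily SCD sets are hereditarily SCD, while Minkowski sums need not be; see the discussion in \cite[Section~2.2]{KPW}. Problem (3) was first asked in \cite{AKMMS}, and a non-convex SCD set without a countable $\pi$-base was found in \cite{LP}. Countable $\pi$-bases were known to exist for separable convex sets that have the convex point of continuity property or contain no $\ell_1$-sequences (the latter by a theorem of Todor\v cevi\'c), and for bounded convex subsets of $c_0(\ell_1)$ and $\ell_1(c_0)$ \cite{AKMMS}. Ribeiro and Rodr\'iguez-Vidanes \cite{RR} obtained them for bounded convex subsets of spaces with a shrinking or boundedly complete basis, and for unit balls of spaces with a $1$-unconditional basis.

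In this paper we find the exact range of validity of the examples of \cite{KPW}, and we solve the three problems.

Section~\ref{sec2} shows that the examples exist in a separable space if and only if the space is not SCD (Theorem~\ref{thm-examples}). A single SCD unit ball serves for all three operations, and the second set can be a segment, a pair of points or a slab. The same ball gives a negative answer to Problem (3). Here we build on two ideas from \cite{KPW}: placing a rotund cap over a non-SCD ball, and symmetrizing.

Section~\ref{sec3} contains the main new argument. We prove that a convex set is hereditarily SCD if and only if all its subsets, convex or not, have countable $\pi$-bases, and if and only if all its subsets have slices of arbitrarily small mean width (Theorem~\ref{thm-hered}). Thus the answer to Problem (3) is positive in SCD spaces, and only in them.

In Section~\ref{sec4} we deduce that finite sums and unions of closed convex hereditarily SCD sets are SCD (Theorem~\ref{thm-sum}). If one of the two sets is allowed to be non-closed, or non-convex, both conclusions fail (Theorem~\ref{thm-nonclosed}). This answers Problems (2) and (5) under each of these readings. Section~\ref{sec5} lists two questions that we leave open.

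From now on \textbf{$X$ is a separable real Banach space}. Separability costs nothing, because finitely many SCD sets span a separable subspace. Subsets of $X$ are assumed to be bounded and non-empty, slabs and subspaces excepted. A \emph{weakly open subset} of $U$ is a non-empty relatively weakly open one, and a \emph{unit ball} is the closed unit ball of an equivalent norm. The ball $B_{X^*}$ carries the weak$^*$ topology, in which it is compact and metrizable. We often use the following form of the Hahn-Banach theorem: if a subset of $U$ meets every slice of $U$, then its closed convex hull contains $U$.

\section{Examples in every space that is not SCD}\label{sec2}

\subsection{The basic set}

Suppose that $X$ is not SCD, and write $X=E\oplus\R\oplus\R$. Finite direct sums of SCD spaces are SCD \cite[Corollary~3.9]{AKMMS}, so $E$ contains a convex set $D$ that is not SCD. The closure of $D-D+B_E$ is a unit ball, and it is not SCD by Lemma~\ref{known}(b),(d). After renorming $E$ we may therefore assume that $B:=B_E$ is not SCD.

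Let $|\cdot|\le\|\cdot\|$ be an equivalent locally uniformly rotund (LUR) norm on $E$ \cite[Theorem~II.2.6]{DGZ}. The function
\[
m(a,b)=\frac{ab}{a+b}=a-\frac{a^2}{a+b},\qquad a\ge0,\ b>0,
\]
is concave and non-decreasing in each variable. It is strictly increasing in $b$ when $a>0$. Hence $\varphi(x)=m(1-\|x\|,2-|x|)$ is an even continuous concave function on $B$, with $0\le\varphi(x)\le1-\|x\|$. Define
\[
A=\{(x,t)\colon x\in B,\ 0\le t\le\varphi(x)\},\qquad C=A+(\{0\}\times[-1,1]).
\]
These are closed convex subsets of $E\oplus\R$ with non-empty interior.

\begin{Prop}\label{prop-basic}
The sets above have the following properties.
\begin{enumerate}
\item[(a)] $A$ is SCD.
\item[(b)] $C$ is aSCD, but not SCD.
\item[(c)] $A\cup\{(0,1)\}$ is not SCD.
\item[(d)] $A':=\frac34A-\frac14A$ is not SCD.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Let $G=\{(x,\varphi(x))\colon\|x\|<1\}$. Since $\varphi$ vanishes on $S_E$, we have $\cconv(G)=A$. Suppose that a net $(x_i,t_i)$ in $A$ converges weakly to $(x,\varphi(x))\in G$. If $\|x_i\|\to a$ and $|x_i|\to b$ along a subnet, then $a\ge\|x\|$, $b\ge|x|$ and
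\[
m(1-\|x\|,2-|x|)=\lim t_i\le m(1-a,2-b)\le m(1-\|x\|,2-b).
\]
This forces $b=|x|$. Thus $|x_i|\to|x|$, and $x_i\to x$ in norm because $|\cdot|$ is LUR.

So every point of $G$ has weak neighbourhoods in $A$ of arbitrarily small diameter. For each point of a countable dense subset of $G$ and each $k\in\N$, choose such a neighbourhood of diameter less than $1/k$, and choose a convex combination of slices inside it. This involves countably many slices. The closed convex hull of any set that meets all of them contains $G$, and hence $A$.

(b) The same argument gives a sequence of slices of $C$ such that the closed convex hull of any set meeting all of them contains $G+(0,1)$. The closed absolutely convex hull of $G+(0,1)$ contains $\{(x,t)\colon x\in B,\ |t|\le1+\varphi(x)\}$, which contains $C$. So $C$ is aSCD. On the other hand, $C$ is the convex hull of $(B\times\{-1\})\cup(A+(0,1))$, so it is not SCD by Lemma~\ref{known}(b),(e).

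(c) Since $\varphi(x)\le1-\|x\|$, this set has the same convex hull as $(B\times\{0\})\cup\{(0,1)\}$. Apply Lemma~\ref{known}(b),(e) again.

(d) We argue as in \cite[Theorem~2.7]{KPW}. Suppose that $A'$ is SCD. Apply Lemma~\ref{known}(d) to $U=\frac34A$ and $V=-\frac14A$, and write $F_n=(f_n,\lambda_n)\in E^*\oplus\R$. Given $f\in E^*$ and $\eps>0$, take the index $n$ that corresponds to $F=(f,0)$ and $\eps$.

If $\lambda_n\le0$, then $h_U(F_n)=\frac34\|f_n\|$, and so
\[
\tfrac34S(B,f_n,\eps_n)\times\{0\}\subset S(U,F_n,\eps_n)\subset S(U,F,\eps).
\]
If $\lambda_n\ge0$, the same holds with $V$ and $\frac14$ in place of $U$ and $\frac34$. In both cases $S(B,f_n,\eps_n)\subset S(B,f,4\eps)$. By Lemma~\ref{known}(a), $B$ is SCD, a contradiction.
\end{proof}

\subsection{Symmetric examples}

Two steps of the next proof refer to Sections~\ref{sec3} and~\ref{sec4}, which do not depend on the present section.

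\begin{Theo}\label{thm-examples}
For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is not SCD.
\item[(ii)] There are an SCD unit ball $K$, vectors $u,v\in X$ and $f\in X^*$ such that none of $K+[-u,u]$, $K\cup\{v,-v\}$ and $K\cap\{|f|\le1\}$ is SCD.
\item[(iii)] There are SCD unit balls $K,K_1,K_2,K_3$ such that none of $K+K_1$, $K\cup K_2$ and $K\cap K_3$ is SCD.
\item[(iv)] There is an SCD unit ball $K$ without a countable $\pi$-base.
\item[(v)] $X$ contains a closed convex aSCD set that is not SCD.
\end{enumerate}
The same ball $K$ can be used in {\rm(ii)}, {\rm(iii)} and {\rm(iv)}.
\end{Theo}

\begin{proof}
Each of (ii), (iii) and (v) trivially implies (i), and (iv) implies (i) by Corollary~\ref{cor-space}. Assume (i). Then Proposition~\ref{prop-basic}(b) gives (v). Let $K_0=\Sim(A)\subset E\oplus\R\oplus\R$ and let $K$ be its closure. This is a unit ball, and it is SCD by Lemma~\ref{known}(b),(f).

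(ii) Put $u=(0,1,0)$, $v=(0,1,1)$ and $f(x,t,s)=2s$. Then
\[
K_0+[-u,u]=\Sim(C),\qquad \conv(K_0\cup\{v,-v\})=\Sim(A\cup\{(0,1)\}).
\]
Since $A$ is convex, $K_0$ is the union of the sets $(\lambda A-(1-\lambda)A)\times\{2\lambda-1\}$, $0\le\lambda\le1$. Therefore
\[
K_0\cap\{|f|\le1\}=\conv\bigl((A'\times\{\tfrac12\})\cup((-A')\times\{-\tfrac12\})\bigr),
\]
which is the image of $\Sim(A')$ under an isomorphism. By Proposition~\ref{prop-basic} and Lemma~\ref{known}(f), none of these three sets is SCD. As $0\in K_0$, the sets $K_0\cap\{|f|\le1\}$, $K\cap\{|f|\le1\}$ and $K\cap\{|f|<1\}$ have the same closure. Now (ii) follows from Lemma~\ref{known}(b).

(iv) A countable $\pi$-base of $K$ would yield one of the convex weakly open subset $K\cap\{|f|<1\}$. This set would then be SCD, and we have just seen that it is not.

(iii) Let $L\subset K$ be an LUR unit ball of $X$ and let $e=(0,0,\frac12)$. Let $L_0$ be an LUR unit ball of $\ker f$ that contains the projection of $K$ along $e$. Put
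\[
K_1=L+[-u,u],\qquad K_2=\conv(L\cup[-v,v]),\qquad K_3=L_0+[-e,e].
\]
For each of $L$, $L_0$ and the three segments, the functionals that define slices of arbitrarily small diameter are dense in $X^*$; for $L$ and $L_0$ this follows from the Bishop-Phelps theorem. Hence the unit balls $K_1,K_2,K_3$ are SCD by Proposition~\ref{prop-thin}. Finally, $K+K_1$ has $K+[-u,u]$ as a summand, $\conv(K\cup K_2)=\conv(K\cup\{v,-v\})$, and $K\cap K_3=K\cap\{|f|\le1\}$. So (iii) follows from (ii) and Lemma~\ref{known}(b),(d).
\end{proof}

\section{Hereditarily SCD sets}\label{sec3}

\subsection{A way of producing non-SCD subsets}

We first record a standard exhaustion argument.

\begin{Lemm}\label{lem-kernel}
Let $\mathcal H$ be a family of subsets of a compact metrizable space $Q$, and suppose that no countable subfamily covers $Q$. Then there is a non-empty closed set $\Gamma\subset Q$ such that no member of $\mathcal H$ contains a non-empty relatively open subset of $\Gamma$.
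\end{Lemm}

\begin{proof}
Let $O$ be the union of all open sets that can be covered by countably many members of $\mathcal H$. By the Lindel\"of property $O$ can be covered in this way too, so $\Gamma=Q\setminus O$ is non-empty. If $O'$ is open and $O'\cap\Gamma$ lies in a member of $\mathcal H$, then $O'\subset O$, that is, $O'\cap\Gamma=\emptyset$.
\end{proof}

To see that a set $D\ni y_*$ is not SCD, it suffices to find, for each sequence of slices of $D$, a functional that separates $y_*$ from some selection of these slices. The next lemma builds $D$ together with a tree of sets of candidates for this functional. The function $r$ in it measures the room that is left for continuing the construction.

The setting is as follows. Let $\Sigma$ be a convex subset of a vector space and let $T\colon\Sigma\to X$ be an affine map with bounded range. Fix $\sigma_*\in\Sigma$ and $c>0$, and put $y_*=T\sigma_*$. Let $\Gamma$ be a compact Hausdorff space with a map $\gamma\mapsto g_\gamma$ into $X^*$. Let $\mathcal W$ be a family of non-empty closed subsets of $\Gamma$, which we call \emph{pieces}. We say that $\sigma\in\Sigma$ \emph{hits} a piece $W$ if
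\[
g_\gamma(T\sigma-y_*)\ge c\qquad\text{for all }\gamma\in W .
\]
Finally, let $r\colon\Sigma\times\mathcal W\to\R$ be bounded below and concave in the first variable, with $r(\sigma,W')\ge r(\sigma,W)$ whenever $W'\subset W$.

\begin{Lemm}\label{lem-fusion}
Suppose that $r(\sigma_*,W_*)>0$ for some piece $W_*$, and that the following condition holds.
\begin{enumerate}
\item[(H)] Let $0<\tau\le1$, $\eps>0$ and $\sigma\in\Sigma$. Let $W_0,\dots,W_k$ $(k\ge0)$ be pieces with $r(\sigma,W_j)>\tau$ for all $j$. Then there are finitely many $\sigma_l\in\Sigma$, pieces $W_{0,l}\subset W_0$, and pieces $W_j'\subset W_j$ $(1\le j\le k)$, such that $\dist(T\sigma,\conv\{T\sigma_l\})<\eps$ and, for all $l$ and $j$,
\[
\sigma_l\text{ hits }W_{0,l},\qquad r(\sigma_l,W_{0,l})>\tau,\qquad r(\sigma_l,W_j')>\tau .
\]
\end{enumerate}
Then $T(\Sigma)$ has a subset that is not SCD.
\end{Lemm}

\begin{proof}
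Condition (H) says nothing about $r(\sigma_l,W_{0,l'})$ for $l\ne l'$. We first repair this by averaging over the levels of a tree.

\textbf{Claim}: \emph{Let $\eps>0$ and let $r(\sigma,W_j)>0$ for $j=0,\dots,k$. Then there are finitely many $\bar\sigma_\beta\in\Sigma$, pieces $W_\beta\subset W_0$, and pieces $W_j'\subset W_j$ $(1\le j\le k)$, such that $\dist(T\sigma,\conv\{T\bar\sigma_\beta\})<\eps$, each $\bar\sigma_\beta$ hits $W_\beta$, and $r(\bar\sigma_\beta,\cdot)>0$ on all the pieces $W_{\beta'}$ and $W_j'$.}

Choose $\tau\in(0,1]$ smaller than every $r(\sigma,W_j)$. Choose $R>0$ with $r\ge-R$, and $N\in\N$ with $(N-1)\tau>R$. We grow a finite tree of height $N$. At every moment one \emph{current} piece is attached to each leaf, and one to each $j\in\{1,\dots,k\}$. At the start the tree consists of its root, which carries $W_0$, and $j$ carries $W_j$.

As long as there is a leaf $s$ of height less than $N$, apply (H), always with the same $\sigma$, $\tau$ and $\eps$. The current piece of $s$ plays the role of $W_0$, and all other current pieces play the roles of the remaining ones. This is allowed, because $r(\sigma,\cdot)>\tau$ on every current piece. The node $s$ receives one successor $sl$ for each $l$. The successor carries the piece $W_{0,l}$, the element $\sigma_{sl}:=\sigma_l$, and a weight $\lambda_{sl}\ge0$, where
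\begin{equation}\label{eq-split}
\sum_l\lambda_{sl}=1,\qquad \Bigl\|T\sigma-\sum_l\lambda_{sl}T\sigma_{sl}\Bigr\|<\eps .
\end{equation}
Every other current piece is replaced by the subpiece that (H) provides.

At the end all leaves $\beta$ have height $N$. Let $W_\beta$ and $W_j'$ be the final current pieces, and let $\beta|i$ be the ancestor of $\beta$ at height $i$. The construction guarantees the following for every node $sl$:
\begin{itemize}
\item if $\beta$ extends $sl$, then $\sigma_{sl}$ hits $W_\beta$ and $r(\sigma_{sl},W_\beta)>\tau$;
\item if $\beta$ does not extend $s$, then $r(\sigma_{sl},W_\beta)>\tau$;
\item $r(\sigma_{sl},W_j')>\tau$ for $1\le j\le k$.
\end{itemize}
For the second statement, note that $\beta$ extends one of the other leaves that were present when $s$ was treated.

Put $\bar\sigma_\beta=\frac1N\sum_{i=1}^N\sigma_{\beta|i}$. Then $\bar\sigma_\beta$ hits $W_\beta$ and $r(\bar\sigma_\beta,W_j')>\tau$. For any leaf $\beta'$ there is at most one $i$ such that $\beta'$ extends $\beta|(i-1)$ but not $\beta|i$. So concavity gives
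\[
r(\bar\sigma_\beta,W_{\beta'})\ge\frac{(N-1)\tau-R}{N}>0 .
\]
Let $\Lambda_s$ be the product of the weights along the path from the root to $s$. Then
\[
\sum_\beta\Lambda_\beta T\bar\sigma_\beta=\frac1N\sum_{i=0}^{N-1}\ \sum_{s\text{ of height }i}\Lambda_s\sum_l\lambda_{sl}T\sigma_{sl},
\]
and this point is within $\eps$ of $T\sigma$ by \eqref{eq-split}. The Claim is proved.

Next we construct finite sets $\Sigma_1\subset\Sigma_2\subset\dots\subset\Sigma$ and finite families $\mathcal P_n$ of pieces, starting from $\Sigma_1=\{\sigma_*\}$ and $\mathcal P_1=\{W_*\}$. We require that $r>0$ on $\Sigma_n\times\mathcal P_n$, and that
\begin{enumerate}
\item[($*$)] for all $\sigma\in\Sigma_n$ and $W\in\mathcal P_n$, the point $T\sigma$ is within $1/n$ of a convex combination of points $T\sigma'$, where each $\sigma'\in\Sigma_{n+1}$ hits some member of $\mathcal P_{n+1}$ contained in $W$.
\end{enumerate}
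To pass from $n$ to $n+1$, take $\mathcal P_n$ as the current family and treat the pairs $(\sigma,W)\in\Sigma_n\times\mathcal P_n$ one after another. For each pair apply the Claim to $\sigma$ and $\eps=1/n$, taking as $W_0$ a current piece inside $W$ and as $W_1,\dots,W_k$ all other current pieces. Add the $\bar\sigma_\beta$ to the elements collected so far, and make the $W_\beta$ and $W_j'$ the new current family. Every piece is replaced by at least one subpiece, and both hitting and positivity of $r$ pass to subpieces. So the final collections $\Sigma_{n+1}$ and $\mathcal P_{n+1}$ are as required.

Let $D=T(\bigcup_n\Sigma_n)$, and let $S=\{y\in D\colon f(y)>a\}$ be a slice of $D$. Fix $T\sigma\in S$ with $\sigma\in\bigcup_n\Sigma_n$. Any $W\in\bigcup_n\mathcal P_n$ contains members of $\mathcal P_n$ for all large $n$. Apply ($*$) to such a member, with $n$ so large that $\sigma\in\Sigma_n$ and $\|f\|/n<f(T\sigma)-a$. We obtain $W'\in\mathcal P_{n+1}$ with $W'\subset W$, and $\sigma'$ hitting $W'$ with $T\sigma'\in S$.

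Given any sequence $(S_i)$ of slices of $D$, we can therefore choose decreasing pieces $W^{(i)}$ and points $y_i\in S_i$ with $g_\gamma(y_i-y_*)\ge c$ for $\gamma\in W^{(i)}$. By compactness some $\gamma$ belongs to all the $W^{(i)}$. The functional $g_\gamma$ separates $y_*\in D$ from $\cconv\{y_i\colon i\in\N\}$, so $D$ is not SCD.
\end{proof}

\subsection{Countable $\pi$-bases}

\begin{Prop}\label{prop-pibase}
If $D\subset X$ has no countable $\pi$-base, then $\conv(D)$ has a subset that is not SCD.
\end{Prop}

\begin{proof}
For $\gamma=(f_1,\dots,f_m)\in(B_{X^*})^m$ write $p_\gamma(y)=\max_i|f_i(y)|$. This expression is continuous in $\gamma$ for fixed $y$, and weakly continuous in $y$ for fixed $\gamma$. Every weakly open subset of $D$ contains a set $\{y\in D\colon p_\gamma(y-x)\le\delta\}$, where $x$ is taken from a fixed countable dense subset of $D$ and $\delta>0$ is rational. For given $x$, $m$, $\delta$ and a weakly open $V\subset D$ let
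\[
H_V=\{\gamma\in(B_{X^*})^m\colon p_\gamma(y-x)\le\delta\text{ for all }y\in V\}.
\]
If countably many $H_V$ covered $(B_{X^*})^m$ for every triple $(x,m,\delta)$, the sets $V$ involved would form a countable $\pi$-base. So this fails for some triple, and after a translation we may assume that $x=0$. Lemma~\ref{lem-kernel} gives a non-empty closed set $\Gamma\subset(B_{X^*})^m$ such that
\begin{equation}\label{eq-large}
\sup\{p_\gamma(y)\colon y\in V,\ \gamma\in O\}>\delta
\end{equation}
for every weakly open $V\subset D$ and every non-empty open subset $O$ of $\Gamma$.

Call such a pair $(V,O)$ \emph{admissible} if $p_\gamma(y)<\delta/2$ for some $y\in V$ and $\gamma\in O$. The pair $(D,\Gamma)$ is admissible. We claim that there are an admissible pair $(V,O)$ and one of the $2m$ maps $\gamma\mapsto\pm f_i$, to be denoted by $\gamma\mapsto g_\gamma$, such that
\begin{equation}\label{eq-direction}
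\begin{gathered}
\text{for every admissible $(V',O')$ with $V'\subset V$ and $O'\subset O$}\\
\text{there are $y\in V'$ and $\gamma\in O'$ with $g_\gamma(y)>\delta$.}
\end{gathered}
\end{equation}
Otherwise we could shrink $(D,\Gamma)$ once for each of the $2m$ maps, and arrive at an admissible pair that violates \eqref{eq-large}.

Choose $y_*\in V$, $\eta\in(0,\delta/2)$ and a closed set $W_*\subset O$ with non-empty interior in $\Gamma$ such that $p_\gamma(y_*)<\delta/2-\eta$ on $W_*$. Put $d=\diam D$ and $\kappa=\eta/8$. Fix $M\ge1$ with $M\delta/8\ge d+1$, and let $c=\kappa/M$.

We apply Lemma~\ref{lem-fusion}. The pieces are the closed subsets of $W_*$ with non-empty interior in $\Gamma$. The set $\Sigma$ consists of the finitely supported probability measures $\sigma=\sum_i\lambda_i[y_i]$ on $V$, where $[y]$ is the unit mass at $y$. Let $T\sigma=\sum_i\lambda_iy_i$ and $\sigma_*=[y_*]$, and define
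\begin{gather*}
P(\sigma,\gamma)=\sum_i\lambda_ip_\gamma(y_i-y_*),\qquad
\rho(\sigma,\gamma)=Mg_\gamma(T\sigma-y_*)-P(\sigma,\gamma)+\kappa,\\
r(\sigma,W)=\min_{\gamma\in W}\rho(\sigma,\gamma).
\end{gather*}
The function $\rho$ is bounded, affine in $\sigma$ and continuous in $\gamma$. So $r$ has the required properties, and $r(\sigma_*,W_*)=\kappa>0$.

It remains to check (H). Let $\sigma=\sum_i\lambda_i[y_i]$, $\tau$, $\eps$ and $W_0,\dots,W_k$ be as there, and pick an interior point $\gamma_j$ of each $W_j$. If $g_{\gamma_0}(T\sigma-y_*)>c$, then $\sigma$ hits a small closed neighbourhood of $\gamma_0$, and the single element $\sigma_1=\sigma$ suffices.

Otherwise $\rho(\sigma,\gamma_0)>0$ gives $P(\sigma,\gamma_0)<Mc+\kappa=2\kappa$. Hence the set $J=\{i\colon p_{\gamma_0}(y_i-y_*)<\eta\}$ satisfies $\sum_{i\in J}\lambda_i\ge\frac12$. Take an open neighbourhood $O_0\subset W_0$ of $\gamma_0$ on which $P(\sigma,\gamma)<2\kappa$ and $p_\gamma(y_i)<\delta/2$ for all $i\in J$.

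For $i\in J$ let $V_i\subset V$ be any weakly open neighbourhood of $y_i$. The pair $(V_i,O')$ is admissible for every non-empty open $O'\subset O_0$. Using \eqref{eq-direction} once for each $i\in J$, and shrinking the open set each time, we find points $y_i'\in V_i$ and a non-empty open set $O_1\subset O_0$ such that $g_\gamma(y_i')>\delta$ for all $i\in J$ and $\gamma\in O_1$. Put $y_i'=y_i$ for $i\notin J$, and let $\sigma'=\sum_i\lambda_i[y_i']$. For $\gamma\in O_1$ we get
\[
g_\gamma(T\sigma'-y_*)\ge\frac12\cdot\frac\delta2-P(\sigma,\gamma)\ge\frac\delta8\ge c,
\qquad
\rho(\sigma',\gamma)\ge\frac{M\delta}8-d+\kappa>\tau .
\]
If the $V_i$ are small enough, then also $\rho(\sigma',\gamma_j)>\tau$ for $1\le j\le k$, and $T\sigma'$ lies in a prescribed weak neighbourhood of $T\sigma$.

By Mazur's theorem there are finitely many elements $\sigma_l$ of this kind with $\dist(T\sigma,\conv\{T\sigma_l\})<\eps$. Let $W_{0,l}$ be a piece inside the set $O_1$ that belongs to $\sigma_l$. Let $W_j'\subset W_j$ be a closed neighbourhood of $\gamma_j$ on which $\rho(\sigma_l,\cdot)>\tau$ for all $l$. This proves (H).
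\end{proof}

\subsection{Slices of small mean width}

By a \emph{measure} we now mean a Borel probability measure $\mu$ on $B_{X^*}$. Support functions are weak$^*$ lower semicontinuous, so we can define the \emph{mean width} of $U\subset X$ by
\[
w_\mu(U)=\int\bigl(h_U(g)+h_U(-g)\bigr)\,d\mu(g).
\]
It increases with $U$ and satisfies $w_\mu(U)\le\diam U$. Moreover, $w_\mu(aU+bV)=aw_\mu(U)+bw_\mu(V)$ for $a,b\ge0$.

\begin{Prop}\label{prop-width}
Let $D\subset X$ be convex, let $\mu$ be a measure, and suppose that $w_\mu(S)\ge\eps_0>0$ for all slices $S$ of $D$. Then $D$ has a subset that is not SCD.
\end{Prop}

\begin{proof}
We may assume that $D\subset B_X$. Symmetrizing $\mu$ does not change $w_\mu$, so we may also assume that $\mu$ is symmetric. Let $\mathcal V$ be the family of convex weakly open subsets of $D$. By Bourgain's lemma, $\int h_V\,d\mu\ge\eps_0/2$ for all $V\in\mathcal V$. Below, $\|\cdot\|_1$ is the norm of $L_1(\mu)$.

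Call $V\in\mathcal V$ \emph{$\eta$-tight} if $\|h_V-h_{V'}\|_1<\eta$ for all $V'\in\mathcal V$ with $V'\subset V$. Every member of $\mathcal V$ contains an $\eta$-tight set: take a subset $V\in\mathcal V$ that almost minimizes $\int h_V\,d\mu$. A convex combination $U=\sum_i\lambda_iV_i$ of $\eta$-tight sets will be called an \emph{$\eta$-set}. Note that $h_U=\sum_i\lambda_ih_{V_i}$.

Let $\Sigma$ consist of the pairs $(y,\psi)\in D\times L_1(\mu)$ such that for every $\eta>0$ there is an $\eta$-set $U$ with $\dist(y,U)<\eta$ and $\|\psi-h_U\|_1<\eta$. This set is convex, and each $(y,\psi)\in\Sigma$ satisfies
\begin{equation}\label{eq-psi}
\psi(g)\ge g(y)\quad\text{for almost all }g,\qquad \int\psi\,d\mu\ge\frac{\eps_0}2 .
\end{equation}

\textbf{Claim}: \emph{If $U$ is an $\eta$-set and $y\in U$, there is $\psi$ with $(y,\psi)\in\Sigma$ and $\|\psi-h_U\|_1\le\eta$.}

By convexity we may assume that $U$ is $\eta$-tight. Let $\mathcal F_n$ be the set of functions $h_{U'}$, where $U'$ is a convex combination of $\frac1n$-tight subsets of $U$ with $\dist(y,U')<\frac1n$. Every slice of $U$ contains a $\frac1n$-tight set, so $\mathcal F_n\ne\emptyset$. The sets $\mathcal F_n$ are convex, decreasing and uniformly bounded, and they lie within $\eta$ of $h_U$ in $L_1(\mu)$. Their norm closures are weakly compact, so they have a common point $\psi$. This proves the Claim.

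We apply Lemma~\ref{lem-fusion} with $T(y,\psi)=y$, with $\Gamma=B_{X^*}$ and the identity map into $X^*$, and with the closed sets of positive measure as pieces. Fix any $\sigma_*=(y_*,\psi_*)\in\Sigma$, put $c=\eps_0/8$, and let
\[
r((y,\psi),W)=\essinf_{g\in W}\bigl(\psi(g)-g(y_*)-c\bigr).
\]
This function is bounded below, concave in the first variable, and it grows when $W$ shrinks. As $\mu$ is symmetric, \eqref{eq-psi} gives $\int(\psi_*(g)-g(y_*))\,d\mu\ge4c$. By the regularity of $\mu$ there is a piece $W_*$ with $r(\sigma_*,W_*)>0$.

Let $\sigma=(y,\psi)$, $\tau$, $\eps$ and $W_0,\dots,W_k$ be as in (H). Put $\theta(g)=g(y_*)+c+\tau$, and choose $\kappa>0$ such that $\psi\ge\theta+2\kappa$ almost everywhere on each $W_j$. Choose $\eta>0$ so small that the number $\xi=2\eta/(\kappa\min_j\mu(W_j))$ satisfies
\[
(k+1)\xi<1,\qquad 2\eta+2k\xi<\eps .
\]
Take an $\eta$-set $U=\sum_i\lambda_iV_i$ with $\|\psi-h_U\|_1<\eta$, and a point $y'=\sum_i\lambda_iy_i$, $y_i\in V_i$, with $\|y-y'\|<\eta$. Let $Y$ be the set of those $z\in U$ for which $g(z)>\theta(g)+\kappa$ on a subset of $W_0$ of positive measure.

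We show that $y'\in\cconv(Y)$. Let $f\in X^*$ and $a>0$, and put
\[
U'=\sum_i\lambda_i\{z\in V_i\colon f(z)>f(y_i)-a\}.
\]
Tightness gives $\|\psi-h_{U'}\|_1<2\eta$. Hence $h_{U'}>\psi-\kappa$ outside a set of measure less than $2\eta/\kappa<\mu(W_0)$, and so $h_{U'}>\theta+\kappa$ on a subset of $W_0$ of positive measure. The supremum defining $h_{U'}$ can be taken over a countable dense subset of $U'$, so some $z\in U'$ belongs to $Y$. Since $f(z)>f(y')-a$, the Hahn-Banach theorem gives $y'\in\cconv(Y)$.

Choose a convex combination $\sum_l\alpha_lz_l$ of points of $Y$ within $\eta$ of $y'$. The Claim provides $\sigma_l=(z_l,\psi_l)\in\Sigma$ with $\|\psi_l-\psi\|_1<2\eta$. Let $W_{0,l}\subset W_0$ be a piece on which $g(z_l)>\theta(g)+\kappa$. Then $\sigma_l$ hits $W_{0,l}$, and $r(\sigma_l,W_{0,l})>\tau$ by \eqref{eq-psi}.

The sets $E_l=\{\psi_l<\psi-\kappa\}$ have measure less than $2\eta/\kappa$. So for $1\le j\le k$ the mean of $\sum_l\alpha_l\mathbf 1_{E_l}$ over $W_j$ is less than $\xi$. Consequently there is a piece $W_j'\subset W_j$ on which $\{l\colon g\in E_l\}$ is a fixed set $I_j$ with $\sum_{l\in I_j}\alpha_l<\xi$. Discard the indices in $I_1\cup\dots\cup I_k$. Their total weight is at most $k\xi$, so the convex hull of the remaining $z_l$ is within $2\eta+2k\xi<\eps$ of $y$. For the remaining $l$ we have $\psi_l\ge\psi-\kappa\ge\theta+\kappa$ almost everywhere on $W_j'$, and hence $r(\sigma_l,W_j')>\tau$. This proves (H).
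\end{proof}

In the other direction, the failure of the SCD property can always be detected by a single measure.

\begin{Prop}\label{prop-measure}
Let $D\subset X$ be convex and not SCD. Then there are a measure $\mu$, a slice $S_0$ of $D$ and $c>0$ such that $w_\mu(V)\ge c$ for every weakly open subset $V$ of $S_0$.
\end{Prop}

\begin{proof}
Let $D_0$ be a countable dense subset of $D$. For $x\in D_0$, rational $\delta>0$ and a slice $S$ of $D$ put $H_S=\{g\in B_{X^*}\colon h_S(g)\le g(x)+\delta\}$. If $-f\in H_S$, then $f\ge f(x)-\delta$ on $S$. So if countably many $H_S$ covered $B_{X^*}$ for every pair $(x,\delta)$, the slices involved would be determining by Lemma~\ref{known}(a). Hence for some $(x,\delta)$ Lemma~\ref{lem-kernel} gives a non-empty closed set $\Gamma\subset B_{X^*}$ with the following property. For every non-empty open subset $O$ of $\Gamma$, the set
\[
\{y\in D\colon g(y-x)>\delta\text{ for some }g\in O\}
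\]
meets every slice of $D$, and therefore its convex hull is dense in $D$.

Fix a metric on $\Gamma$, and let $(z_n)$ be a sequence that lists each point of $D_0$ infinitely often. By the property above we can build a finitely branching tree of non-empty open sets $O_s\subset\Gamma$, with $\Gamma$ at the root, as follows. The successors $sl$ of a node $s$ of height $n-1$ carry points $y_{sl}\in D$ and weights $\lambda_{sl}>0$ with sum $1$ such that
\[
\Bigl\|z_n-\sum_l\lambda_{sl}y_{sl}\Bigr\|<\frac1n,\qquad \overline{O_{sl}}\subset O_s,\qquad \diam O_{sl}<\frac1n,
\]
and $g(y_{sl}-x)>\delta$ for all $g\in O_{sl}$. The sets along a branch intersect in a single point, which depends continuously on the branch. Choose a branch at random, moving from $s$ to $sl$ with probability $\lambda_{sl}$, and let $\mu$ be the distribution of the resulting point.

Let $S=\{y\in D\colon f(y)>a\}$ be a slice. Pick $z\in S\cap D_0$ and put $b=(f(z)-a)/2$. If $z_n=z$ and $n$ is large, then $\sum_l\lambda_{sl}f(y_{sl})\ge a+b$ for all $s$ of height $n-1$. So the successors of $s$ with $y_{sl}\in S$ have total weight at least $b/(h_D(f)-a)>0$. This happens at infinitely many heights, so almost every branch passes through a node $s$ with $y_s\in S$. Thus $h_S(g)>g(x)+\delta$ for almost all $g$. By Bourgain's lemma the same is true with any weakly open subset $V$ of $D$ in place of $S$.

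Define $\Phi\in X^*$ by $\Phi(y)=\int g(y)\,d\mu(g)$, and let $S_0=\{y\in D\colon\Phi(y-x)<\delta/2\}$. If $V\subset S_0$ is weakly open and $y\in V$, then
\[
w_\mu(V)\ge\int\bigl(h_V(g)-g(y)\bigr)\,d\mu(g)\ge\delta-\Phi(y-x)>\frac\delta2 .\qedhere
\]
\end{proof}

We can now prove the main result of the section.

\begin{Theo}\label{thm-hered}
For a bounded convex subset $K$ of a separable Banach space the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is hereditarily SCD.
\item[(ii)] Every subset of $K$ has a countable $\pi$-base.
\item[(iii)] For every measure $\mu$, every subset of $K$ has slices $S$ with $w_\mu(S)$ arbitrarily small.
\end{enumerate}
\end{Theo}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is Proposition~\ref{prop-pibase}. For (i) $\Rightarrow$ (iii), let $D\subset K$. By Proposition~\ref{prop-width}, $\conv(D)$ has slices of arbitrarily small mean width, and their traces on $D$ are slices of $D$.

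For the converse implications it suffices, by Lemma~\ref{known}(b), to show that every convex set $D\subset K$ is SCD. Under (ii) this is Lemma~\ref{known}(c). Assume (iii), suppose that $D$ is not SCD, and take $\mu$, $S_0$ and $c$ from Proposition~\ref{prop-measure}. The set $S_0\subset K$ has a slice of mean width less than $c$. This slice is weakly open in $S_0$, a contradiction.
\end{proof}

\begin{Coro}\label{cor-space}
A separable Banach space is SCD if and only if each of its bounded subsets has a countable $\pi$-base.
\end{Coro}

For instance, this applies to all separable strongly regular spaces, since they are SCD \cite[Corollary~2.20]{AKMMS}.

\section{Sums and unions of hereditarily SCD sets}\label{sec4}

\subsection{Closed convex sets}

The class of hereditarily SCD sets is not stable under sums \cite{KS}. We therefore look for an intermediate class that is stable. For $U\subset X$, $f\in X^*$ and a measure $\mu$ put
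\[
\omega_\mu(U,f)=\inf_{\alpha>0}w_\mu(S(U,f,\alpha)).
\]
Observe that
\begin{equation}\label{eq-near}
S(U,f',\beta)\subset S(U,f,\alpha)\qquad\text{whenever }\ \beta+\|f-f'\|\diam U\le\alpha .
\end{equation}
So the sets $\{f\in X^*\colon\omega_\mu(U,f)<\eps\}$ are norm open.

\begin{Defi}
A set $U\subset X$ is \emph{thin} if $\{f\in X^*\colon\omega_\mu(U,f)<\eps\}$ is norm dense in $X^*$ for every measure $\mu$ and every $\eps>0$.
\end{Defi}

For example, $U$ is thin if the functionals that define slices of $U$ of arbitrarily small diameter are dense.

Let $h_U'(f;g)=\lim_{t\downarrow0}(h_U(f+tg)-h_U(f))/t$. It is well known that $h_{S(U,f,\alpha)}(g)$ decreases to $h_U'(f;g)$ as $\alpha\downarrow0$. Indeed, $tg(y)\le h_U(f+tg)-h_U(f)+\alpha$ for $y\in S(U,f,\alpha)$ and $t>0$. Conversely, if $y_t\in S(U,f+tg,t^2)$, then $f(y_t)\to h_U(f)$ and $\liminf g(y_t)\ge h_U'(f;g)$ as $t\downarrow0$. By dominated convergence,
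\begin{equation}\label{eq-derivative}
\omega_\mu(U,f)=\int\bigl(h_U'(f;g)+h_U'(f;-g)\bigr)\,d\mu(g).
\end{equation}
In particular, $\omega_\mu(U,f)$ depends only on the values of $h_U$ near $f$.

\begin{Prop}\label{prop-thin}
If $U$ and $V$ are thin, then so are $\conv(U)$, $\overline U$, $U+V$ and $U\cup V$. Every thin set is SCD.
\end{Prop}

\begin{proof}
The sets $U$, $\conv(U)$ and $\overline U$ have the same support function. Since $h_{U+V}=h_U+h_V$, formula \eqref{eq-derivative} gives $\omega_\mu(U+V,f)=\omega_\mu(U,f)+\omega_\mu(V,f)$. Next, $h_{U\cup V}=\max\{h_U,h_V\}$. The union of $\{h_U\ne h_V\}$ and the interior of $\{h_U=h_V\}$ is a dense open subset of $X^*$. Near each of its points $f$ the function $h_{U\cup V}$ coincides with $h_U$ or with $h_V$, so $\omega_\mu(U\cup V,f)$ equals $\omega_\mu(U,f)$ or $\omega_\mu(V,f)$. Finite intersections of dense open sets are dense, and the first assertion follows.

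Suppose that $U$ is thin but not SCD. Then the same is true of $D=\conv(U)$. Take $\mu$, $c$ and $S_0=S(D,f,\alpha)$ from Proposition~\ref{prop-measure}. There are functionals $f'$ arbitrarily close to $f$ with $\omega_\mu(D,f')<c$. By \eqref{eq-near}, $S_0$ contains a slice of $D$ of mean width less than $c$, a contradiction.
\end{proof}

The next proof adapts the use of support points that is familiar from the theory of strongly exposing functionals on Radon-Nikod\'ym sets, cf.\ \cite{Bou}. It relies on the Br{\o}ndsted-Rockafellar theorem \cite[Chapter~3]{Phelps} in the following form. If $K$ is closed and convex and $y\in S(K,f,\alpha)$, then there are $x\in K$ and $f'\in X^*$ with
\begin{equation}\label{eq-BR}
f'(x)=h_K(f'),\qquad\|x-y\|\le\sqrt\alpha,\qquad\|f'-f\|\le\sqrt\alpha .
\end{equation}

\begin{Prop}\label{prop-local}
Every closed convex hereditarily SCD set $K$ is thin.
\end{Prop}

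\begin{proof}
Fix a measure $\mu$, $\eps>0$ and a non-empty norm open set $O\subset X^*$. The set
\[
D=\{x\in K\colon f(x)=h_K(f)\text{ for some }f\in O\}
\]
is non-empty by \eqref{eq-BR}. By Theorem~\ref{thm-hered} it has a slice $S=\{x\in D\colon u(x)>b\}$, where $u\in X^*$, with $w_\mu(S)<\eps/2$. Choose $x_0\in S$, then $f_0\in O$ with $f_0(x_0)=h_K(f_0)$, and then $t>0$ such that $f:=f_0+tu\in O$.

Let $y\in S(K,f,\alpha)$. Then
\[
f_0(y)+tu(y)>f_0(x_0)+tu(x_0)-\alpha\ge f_0(y)+tu(x_0)-\alpha,
\]
so $u(y)>u(x_0)-\alpha/t$. Take $x$ and $f'$ as in \eqref{eq-BR}. If $\alpha$ is small enough, independently of $y$, then $f'\in O$ and
\[
u(x)>u(x_0)-\frac\alpha t-\|u\|\sqrt\alpha>b,
\]
so that $x\in S$. Hence $S(K,f,\alpha)\subset S+\sqrt\alpha B_X$ for all small $\alpha$. It follows that $\omega_\mu(K,f)\le w_\mu(S)<\eps$.
\end{proof}

Propositions~\ref{prop-thin} and~\ref{prop-local} together answer Problems (2) and (5) for closed convex sets.

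\begin{Theo}\label{thm-sum}
Let $K_1,\dots,K_n$ be closed convex hereditarily SCD subsets of a Banach space. Then $K_1+\dots+K_n$ and $K_1\cup\dots\cup K_n$ are SCD. More generally, so is every set obtained from $K_1,\dots,K_n$ by finitely many sums, unions, convex hulls and closures.
\end{Theo}

\subsection{Closedness and convexity are needed}

As in the example of \cite{KS} (see also \cite{Scha}), we attach $\ell_1$-coordinates to a sequence in $B_{C[0,1]}$. Here these coordinates tend to zero.

\begin{Theo}\label{thm-nonclosed}
The space $C[0,1]\oplus_\infty\ell_1$ contains hereditarily SCD sets $U$ and $V$, with $V$ closed and convex, such that neither $U+V$ nor $U\cup V$ is SCD. The set $U$ can be chosen to be convex, and it can also be chosen to be closed.
\end{Theo}

\begin{proof}
Let $B=B_{C[0,1]}$. There is a sequence $(x_n)_{n\ge1}$ in $B$ with mutual distances at least $1$, every tail of which has a convex hull that is dense in $B$. To see this, let $x\in B$, $N\in\N$ and finitely many elements of $B$ be given. By changing $x$ on one of $N$ disjoint intervals at a time, we get $N$ elements of $B$ at distance at least $1$ from each other and from the given ones. Their average is within $2/N$ of $x$. Repeat this with $N\to\infty$, letting $x$ run infinitely often through a countable dense subset of $B$.

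Let $(e_n)_{n\ge0}$ be the unit vector basis of $\ell_1$, and put
\[
q_n=(0,e_n)\quad(n\ge0),\qquad p_0=q_0,\qquad p_n=(1-2^{-n})(x_n,0)+2^{-n}q_n\quad(n\ge1).
\]
Let $V=\cconv\{q_n\colon n\ge0\}$, $U_0=\{p_n\colon n\ge0\}$ and $U=\conv(U_0)$. The set $U_0$ has no accumulation points, so it is closed. By Lemma~\ref{known}(b) it suffices to prove the assertions for $U$; they then hold for $U_0\subset U$ as well.

For $y=\sum_n\lambda_np_n\in U$ the coefficients $\lambda_n$ are weakly continuous functions of $y$. They are non-negative with sum $1$, so their coordinatewise convergence implies convergence in $\ell_1$. Thus the weak and norm topologies agree on $U$, and likewise on $V$. All subsets of $U$ and $V$ are therefore weakly second countable, and both sets are hereditarily SCD by Lemma~\ref{known}(b),(c). By construction,
\begin{equation}\label{eq-sandwich}
B\times\{0\}\subset\overline U,\qquad U\subset\conv\bigl((B\times\{0\})\cup V\bigr).
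\end{equation}
So $U\cup V$ and $(B\times\{0\})\cup V$ have the same closed convex hull. The sum of the $\ell_1$-coordinates is $0$ on $B\times\{0\}$ and $1$ on $V$. By Lemma~\ref{known}(b),(e), $U\cup V$ is not SCD.

Suppose that $U+V$ is SCD, and take $F_n=(f_n,\xi_n)\in C[0,1]^*\oplus\ell_\infty$ and $\eps_n$ from Lemma~\ref{known}(d). Given $f\in C[0,1]^*$ of norm one and $\eps\in(0,1)$, let $F=(f,(-1,-2,-2,\dots))$, and take the index $n$ that corresponds to $F$ and $\eps$. We have $h_U(F)=1$ and $h_V(F)=-1$. Hence $p_0\notin S(U,F,\eps)$, and $q_m\notin S(V,F,\eps)$ for $m\ge1$.

It follows that $q_m\notin S(V,F_n,\eps_n)$ for $m\ge1$, so $h_V(F_n)=F_n(q_0)$. If $F_n(q_0)\ge\|f_n\|$, then \eqref{eq-sandwich} shows that $F_n$ attains its supremum on $U$ at $p_0=q_0$. This is impossible, because $S(U,F_n,\eps_n)\subset S(U,F,\eps)$. So $h_V(F_n)<\|f_n\|$, and \eqref{eq-sandwich} gives $h_U(F_n)=\|f_n\|$ and
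\[
S(B,f_n,\eps_n)\times\{0\}\subset\overline{S(U,F_n,\eps_n)}\subset\{F\ge1-\eps\}.
\]
Thus $S(B,f_n,\eps_n)\subset S(B,f,2\eps)$. By Lemma~\ref{known}(a), $B_{C[0,1]}$ is SCD, a contradiction.
\end{proof}

\section{Open problems}\label{sec5}

The results above do not decide the following questions.

\begin{enumerate}
\item Does the sum of two closed convex hereditarily SCD sets have a countable $\pi$-base? Such a sum is SCD by Theorem~\ref{thm-sum}. It need not be hereditarily SCD, so Theorem~\ref{thm-hered} does not apply.
\item Does every closed convex thin set have a countable $\pi$-base? By Propositions~\ref{prop-thin} and~\ref{prop-local}, a positive answer would settle the first question too.
\end{enumerate}

\end{document}
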